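# Trions and the metal-insulator transition in frustrated Hubbard models near the Nagaoka limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Joynt found that one flipped spin in the polarized, half-filled Hubbard model forms a bound doublon-hole pair in two dimensions. They concluded that the model is an insulator at high spin on any lattice and for any $U>0$. We prove that this conclusion is false: two pairs can break up into a trion and a free doublon. On the triangular lattice at weak coupling the trion has more than 2.4 times the binding energy of a pair, so the charge gap with one flipped spin is negative. On the fully frustrated trilayer, with hopping $t$ inside the triangles and $\tau\ll t$ between them, we treat a positive density of flipped spins and locate a metal-insulator transition at $U_c=\sqrt{54\tau t}+O(\tau)$. For $\tau\ll U<U_c$ the pair is strongly bound, yet the gap closes as soon as two spins are flipped. In a range of densities we obtain the ground-state energy exactly, and the gap is exactly zero.

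## I. INTRODUCTION

The Hubbard model [1] is the standard setting for the interaction-driven metal-insulator transition, but little about this transition has been proved. In one dimension the half-filled model has a charge gap for every $U>0$ [2]. On bipartite lattices the charge gap is bounded below by the spin gap [3]. In higher dimensions a volume-independent gap was obtained only recently, by Grover [4]. His theorem holds on any graph when $U/2+|B|>(1+\sqrt2)W$, where $B$ is the Zeeman field and $W$ is the norm of the matrix $|t_{ij}|$.

At weaker coupling, one of the few tractable regions is the neighborhood of the fully polarized state. Li and Joynt [5] solved the problem with one flipped spin and showed that in two dimensions the resulting doublon and hole always bind. They asked whether this gap survives the interaction between pairs. Using a BCS trial state, they concluded that it does at high spin on any two-dimensional lattice, which would leave no transition at positive $U$ in that region.

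Here we answer their question in the negative, and we locate the transition on a lattice where the many-body problem can be controlled. The mechanism is the reaction

$$\text{pair}+\text{pair}\ \longrightarrow\ \text{trion}+\text{doublon},$$

where a trion consists of one doublon and two holes. Both products are charged, and neither the one-pair problem nor the BCS state describes them. Throughout, "metal" refers to the vanishing of the charge gap.

Several ingredients are known. Pricoupenko and Pedri [6] found numerically that this reaction releases energy for two-dimensional atoms with zero-range forces: always for bosons, and above a mass ratio of about 18.3 for fermions. Our three-body problem reduces to theirs, and what we add is the lattice limit and analytic bounds. The trion of the triangular lattice has been studied at large $U$ as a hole-magnon bound state [7,8]. The trilayer is known as a spin model [9], and Hubbard models made of triangular blocks appear in Ref. [10]. The boundary estimate in Sec. IV is due to Freericks, Lieb and Ueltschi [11], who used it to prove segregation in the Falicov-Kimball model; see also Ref. [12]. Our perturbation theory uses the spectral flow [13–15] and the relative bounds of Ref. [16].

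As in Ref. [5], we set $d_i=c_{i\downarrow}$ and $h_i=c^\dagger_{i\uparrow}$. Up to a constant and multiples of the conserved numbers $N_d$ and $N_h$, the Hamiltonian is

$$H=\sum_p\epsilon_d(p)\,d_p^\dagger d_p+\sum_q\epsilon_h(q)\,h_q^\dagger h_q-U\sum_i n^d_in^h_i ,\tag{1}$$

with $\epsilon_d=\epsilon-\epsilon_{\min}$ and $\epsilon_h=\epsilon_{\max}-\epsilon$. Let $E(N_d,N_h)$ be its ground-state energy. Half filling with $M$ flipped spins means $N_d=N_h=M$. The charge gaps for the two spin directions are

$$\begin{aligned}\Delta^{(M)}_\downarrow&=E(M+1,M)+E(M-1,M)-2E(M,M),\\ \Delta^{(M)}_\uparrow&=E(M,M+1)+E(M,M-1)-2E(M,M).\end{aligned}\tag{2}$$

In the thermodynamic limit the energy per unit cell, $e(n_d,n_h)$, is convex. We write $\Delta_\downarrow(n)$ and $\Delta_\uparrow(n)$ for the jumps of its two partial derivatives at $n_d=n_h=n$. The charge gap $\Delta(n)$ is the smaller of the two.

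Section II treats the two frustrated lattices of Ref. [5] in the few-body limit. Section III establishes the transition on the trilayer. Section IV gives the exact energy of its metallic phase, with and without doping, and Sec. V summarizes.

## II. THE HIGH TOTAL SPIN LIMIT

On the infinite lattice, let $B_2=-E(1,1)$ and $B_3=-E(1,2)$ be the binding energies of the pair and the trion. Since $E(1,0)=0$, we have $\Delta^{(1)}_\uparrow=2B_2-B_3$.

In the cases below, $\epsilon_d$ has one zero, with $\epsilon_d(p)\simeq p\cdot\mathsf Ap$. The zeros $K_j$ of $\epsilon_h$, or valleys, are related by symmetry, and $\epsilon_h(K_j+q)\simeq q\cdot\mathsf B_jq$. All these matrices are positive definite.

* On the triangular lattice with $t>0$ there are two valleys, $\pm(2\pi/3,-2\pi/3)$, and $\mathsf B_j=\mathsf A/2$. Reversing the sign of $t$ interchanges holes and doublons.
* On the square lattice with $\epsilon=-2t(\cos p_1+\cos p_2)-4t_2\cos p_1\cos p_2$ and $t,t_2>0$, we have $\mathsf A=t+2t_2$. For $t_2<t/2$ there is one valley, with $\mathsf B=t-2t_2$. For $t_2>t/2$ there are two, and $\mathsf B_j$ has eigenvalues $2t_2\pm t$.

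**Theorem 1.** *On the triangular lattice, $\liminf_{U\to0}B_3/B_2\ge4(5/18)^{5/13}>2.4$. On the square lattice there is a $t_*<t/2$ such that $\liminf_{U\to0}B_3/B_2>2$ for all $t_2>t_*$ with $t_2\ne t/2$.*

We begin with the pair. With the Brillouin zone normalized to unit volume, put

$$I(Q,E)=\int\frac{dp}{\epsilon_h(p)+\epsilon_d(Q-p)+E}.\tag{3}$$

Then $B_2$ solves $\max_QI(Q,B_2)=1/U$ [5]. The integral is bounded when $Q$ stays away from the valleys. Near a valley,

$$I(K_j+q,E)=-\rho\ln(E+q\cdot\mathsf C_jq)+R+o(1)\qquad(q,E\to0),\tag{4}$$

where $\mathsf C_j=\mathsf A-\mathsf A(\mathsf A+\mathsf B_j)^{-1}\mathsf A>0$ and $\rho^{-1}=4\pi\sqrt{\det(\mathsf A+\mathsf B_j)}$. By symmetry, $\rho$ and the constant $R$ do not depend on $j$.

To obtain Eq. (4), note that the denominator has minimum $E+q\cdot\mathsf C_jq+O(q^3)$, with quadratic form $\mathsf A+\mathsf B_j+O(q)$ there. Replace it by its quadratic Taylor polynomial in a small fixed disk around the minimum. The error in the integrand is at most a constant over the distance to the minimum, so its integral has a limit by dominated convergence. It follows that

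$$1/U=-\rho\ln B_2+R+o(1)\qquad(U\to0).$$

For the trion with total momentum $Q$ and hole momenta $q,q'$, we take a real trial function of the Skorniakov–Ter-Martirosian form [17]:

$$\psi=\frac{\chi(q)-\chi(q')}{D},\qquad D=\epsilon_h(q)+\epsilon_h(q')+\epsilon_d(Q-q-q')+E .$$

Let $(T\chi)(q)=\int\psi(q,q')\,dq'$ and $J=\langle\chi,T\chi\rangle$. Then $\langle\psi,(H+E)\psi\rangle=2J-2U\|T\chi\|^2$, and $\|T\chi\|\ge J/\|\chi\|$. Hence $B_3>E$ whenever

$$J-\frac{\|\chi\|^2}{U}=\int\chi(q)^2\Big[I\big(Q-q,E+\epsilon_h(q)\big)-\frac1U\Big]dq-\iint\frac{\chi(q)\chi(q')}{D}\,dq\,dq'>0 .\tag{5}$$

We put $E=rB_2$. In the rest of this section, integrals over $x,y\in\mathbb R^2$ carry the measure $d^2x/\pi$.

**Two valleys.** Take $Q=K_1+K_2$ and a bounded function $\varphi$ of compact support. Set $\chi=\varphi(x)$ at $q=K_1+\sqrt E(\mathsf A+\mathsf B_1)^{-1/2}x$, and $\chi=-\varphi(y)$ at $q=K_2+\sqrt E(\mathsf A+\mathsf B_2)^{-1/2}y$.

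If both holes lie in one valley, the doublon is far from its minimum and the contribution is $O(E^2)$. By Eq. (4), the expression (5) divided by $2\rho^2E$ therefore tends to

$$\iint\frac{\varphi(x)\varphi(y)}{1+x^2+y^2+2x\cdot\mathsf My}-\frac12\sum_{\mathsf N=\mathsf M,\mathsf M^T}\int\varphi^2\ln\big[r(1+x^2-|\mathsf Nx|^2)\big],\tag{6}$$

where $\mathsf M=(\mathsf A+\mathsf B_1)^{-1/2}\mathsf A(\mathsf A+\mathsf B_2)^{-1/2}$. Let $\alpha>0$ be the smallest singular value of $\mathsf M$, and let $\kappa=1-\alpha^2$.

Choose $\varphi=(x^2+\frac12)^{-1}$, cut off at a large radius. Both integrals converge as the cutoff is removed. Averaging over $y\to-y$ and using convexity shows that dropping $x\cdot\mathsf My$ can only decrease the first term. We also have

$$\int\frac{\varphi(y)}{1+x^2+y^2}=\varphi(x)\ln[2(1+x^2)],\qquad\int\varphi^2=2,\qquad\int\varphi^2\ln(1+\kappa x^2)=\frac{2\kappa\ln(2/\kappa)}{2-\kappa}.$$

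Consequently Eq. (6) is positive for

$$r<4(\kappa/2)^{\kappa/(2-\kappa)}.\tag{7}$$

The right side equals 2 at $\kappa=1$ and exceeds 2 for $\kappa<1$. On the triangular lattice $\alpha=2/3$ and $\kappa=5/9$, which gives the stated number.

**One valley.** Take $Q=2K$, scale $\chi$ in the same way, and let $\varphi$ be odd. With $\alpha=(t+2t_2)/2t$, the expression (5) divided by $\rho^2E$ tends to

$$\iint\frac{\varphi(x)\varphi(y)}{1+x^2+y^2-2\alpha x\cdot y}-\int\varphi^2\ln\big[r(1+(1-\alpha^2)x^2)\big].\tag{8}$$

At $\alpha=1$ the kernel is $(1+|x-y|^2)^{-1}$, whose integral diverges. Dilating a fixed smooth $\varphi$ thus makes the first term arbitrarily large compared with $\int\varphi^2$. So Eq. (8) is positive for $r=3$, $\alpha=1$ and a suitable $\varphi$. By continuity it stays positive for $\alpha$ slightly below 1. This proves Theorem 1.

In all these cases $\Delta^{(1)}_\uparrow<0$ at small $U$. Placing trions, doublons and at most one pair far apart also gives $E(M,M)<-MB_2$ for every $M\ge2$. The dilute gas of pairs proposed in Ref. [5] is therefore not the ground state, and the saturation field is strictly higher than the field at which a single spin flips.

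## III. GENERAL TOTAL SPIN

We now show that the same reaction can close the gap. Place a triangle at each point $x$ of an $L\times L$ periodic square lattice. The hopping is $-t$ within a triangle and $-\tau/3$ for each of the nine pairs of sites in neighboring triangles. All sites are equivalent.

Let $b_{x\sigma}$ be the symmetric orbital of a triangle and $a_{x\pm\sigma}$ the other two. The $b$ band has energy $-2t-2\tau(\cos p_1+\cos p_2)$, and the $a$ bands are flat at energy $t$. Equation (1) becomes

$$H=\sum_xH_x+\tau\sum_\ell V_\ell,\qquad H_x=4\tau N_{d,x}+3t\,m_x-U\sum_{i\in x}n_i^dn_i^h .\tag{9}$$

Here $V_\ell=-\sum_\sigma(b^\dagger_{x\sigma}b_{y\sigma}+{\rm h.c.})$ on the bond $\ell=(x,y)$, and $m_x$ counts the doublons in $a$ orbitals and the holes in $b$.

From now on we assume $\tau\le cU$ and $U\le ct$, and we write $\eta=\tau^2/U$. The letters $c$ and $C$ denote small and large positive constants, independent of $L,t,\tau,U$. These couplings are far below the range covered by Ref. [4].

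### A. A single triangle

Permutations of the three sites of any one triangle commute with $H$. We use them to assign a conserved label $s(x)$:

* $s=1$ if the cyclic permutation has eigenvalue $e^{\pm2\pi i/3}$. The two signs are separate labels, with identical properties.
* Otherwise, $s=0$ or $s=2$ according as the state is odd or even under a transposition.

For each label there are exactly two states with $m_x=0$. They have $s$ holes and either zero or one doublon. Since $H_x\ge3tm_x-3U$, the min-max principle leaves two low eigenstates per label, with these particle numbers. All other eigenstates have energy above $2t$, and we call them *high*.

The low states are $\emptyset$ and $d$ for $s=0$, $h$ and $dh$ for $s=1$, and $hh$ and $dhh$ for $s=2$. Those without a doublon have energy zero, and $d$ has energy $4\tau$. The pair $dh$ and the trion $dhh$ have energies $e_s=4\tau-\beta_s$, where

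$$\frac3U=\frac1{\beta_1}+\frac1{\beta_1+3t}+\frac1{\beta_1+6t},\qquad\beta_2=\tfrac12\Big[U-6t+\sqrt{(U+2t)^2+32t^2}\Big].\tag{10}$$

The first equation is the pair equation on a ring of three sites. The second comes from the two-electron singlet of the triangle, whose matrix has diagonal entries $U$ and $-2t$ and off-diagonal entry $-2\sqrt2\,t$. In particular $\beta_1\ge U/3$ and $\beta_2\ge2U/3$. We set $e_0=0$.

Expanding gives $\beta_1\simeq U/3+U^2/18t$ and $\beta_2\simeq2U/3+U^2/27t$. The cost of turning two pairs into a trion and a doublon at the band bottom is thus

$$\delta=e_2-2e_1=\frac{2U^2}{27t}-4\tau+O(U^3/t^2).\tag{11}$$

**Theorem 2.** *Let $0<n\le2/3$.*

*(a) If $\delta>C\eta$, then $\delta-C\eta\le\Delta(n)\le\delta+C\eta+C\tau n$.*

*(b) If $\delta<-C\eta$, then $\Delta(n)\le C\tau n$, and $|\Delta_\downarrow^{(M)}|\le C\tau M^2/L^2$ for all $2\le M<L^2$.*

*In both cases the one-pair binding energy is at least $U/3-4\tau$.*

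The last statement follows by using one $dh$ triangle as a trial state.

Near $U_c=\sqrt{54\tau t}$, the slope of $\delta$ is of order $\tau/U_c$, while $\eta$ and the error in Eq. (11) are of order $\tau^2/U_c$. Case (b) therefore covers $C\tau\le U\le U_c-C\tau$, and case (a) covers $U_c+C\tau\le U\le ct$.

We call $\emptyset,d,dh,dhh$ the *good* states, and write $Q_x$ for the projector onto all the others. We shall need the following fact.

**(P)** If two neighboring triangles are in good states, not both in $\{\emptyset,d\}$, then $V_\ell$ raises $H_x+H_y$ by at least $U/3$.

Indeed, $V_\ell$ preserves the labels. It therefore produces a high state, unless it moves a doublon from $dh$ or $dhh$ to $\emptyset$. That move costs $\beta_1$ or $\beta_2$.

### B. Hopping between the triangles

In two dimensions an arbitrarily weak attraction can bind. To show that a doublon is free, we must remove the virtual hopping processes exactly. Two lemmas accomplish this. "Even" refers to fermion parity.

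**Lemma 1.** *Let $S$ be Hermitian with $\|S\|\le a$. Let $\Pi_0\ge\Pi_1\ge\cdots$ be projectors with $\|S\Pi_r\|\le a(1+r)^{-10}$. Then*

$$\pm S\le Ca\sum_{r\ge0}(1+r)^{-8}(1-\Pi_r).\tag{12}$$

*Proof.* Put $Z_0=1-\Pi_0$ and $Z_r=\Pi_{r-1}-\Pi_r$. The operator $S$ vanishes on the complement of $\sum_rZ_r$, and $\|Z_rSZ_{r'}\|\le Ca(1+r)^{-5}(1+r')^{-5}$. Thus

$$|\langle\psi,S\psi\rangle|\le Ca\Big[\sum_r(1+r)^{-5}\|Z_r\psi\|\Big]^2 .$$

Now apply the Cauchy–Schwarz inequality and $Z_r\le1-\Pi_r$. ∎

We say that $S$ is *local of size $a$* at a bond if $\|S\|\le a$ and, for every $r$, it differs by at most $a(1+r)^{-10}$ from an even operator $S_r$ supported within distance $r$ of that bond.

Suppose that such an $S$ annihilates $\prod_xP_x$, where the $P_x$ are even projectors on single triangles. Let $\Pi_r$ be the product restricted to distance $r$. Since $\|S_r\Pi_r\|=\|S_r\prod_xP_x\|$, Lemma 1 applies with $2a$ in place of $a$.

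Fix an even real Schwartz function with integral one and Fourier transform supported in $(-\frac1{16},\frac1{16})$. Let $f$ be this function rescaled to the time $1/U$, still with integral one.

**Lemma 2.** *Let $G=\sum_xG_x$, where each $G_x$ is even and has a simple lowest eigenvalue zero with gap at least $U/8$. Let $\Omega$ be the product ground state. Let $X_\ell,Y_\ell$ be even Hermitian operators on the bonds, of norm at most $6\tau$, with $X_\ell\Omega=0$. Then there is a unitary $\mathcal U$ such that*

$$\mathcal U^\dagger\Big[G+\sum_\ell(X_\ell+Y_\ell)\Big]\mathcal U=G+\sum_\ell(X_\ell+\bar Y_\ell+S_\ell),\qquad\bar Y_\ell=\int f(u)e^{iuG}Y_\ell e^{-iuG}du,\tag{13}$$

*with the following properties.*

*(i) $\mathcal U\Omega$ is the unique ground state of the bracket, and $\Omega$ is an eigenvector of every $\bar Y_\ell$ and $S_\ell$.*

*(ii) $S_\ell$ is local of size $C\eta$ at $\ell$, and $\|\mathcal U^\dagger V_\ell\mathcal U-V_\ell\|\le C\tau/U$.*

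*(iii) An operator commuting with $G$ and with all $X_\ell,Y_\ell$ commutes with $\mathcal U$ and $S_\ell$. If it is a projector annihilated by $Y_\ell$, it is also annihilated by $S_\ell$.*

*Proof.* Let $H_\theta=G+\sum_\ell(X_\ell+\theta Y_\ell)$, and let $P_x$ project onto the ground state of $G_x$. Since $\pm X_\ell\le6\tau(2-P_x-P_y)$, we have $H_0\ge(U/10)\sum_x(1-P_x)$.

Let $F$ be the odd function with $F(u)=\int_u^\infty f$ for $u>0$. Define the spectral flow [13,14] by

$$\partial_\theta\mathcal U_\theta=iD_\theta\mathcal U_\theta,\qquad\mathcal U_0=1,\qquad D_\theta=\sum_\ell\int F(u)e^{iuH_\theta}Y_\ell e^{-iuH_\theta}du .$$

Integration by parts gives

$$\partial_\theta(\mathcal U_\theta^\dagger H_\theta\mathcal U_\theta)=\sum_\ell R_\ell(\theta),\qquad R_\ell(\theta)=\mathcal U_\theta^\dagger\int f(u)e^{iuH_\theta}Y_\ell e^{-iuH_\theta}du\;\mathcal U_\theta .\tag{14}$$

We set $\mathcal U=\mathcal U_1$ and $S_\ell=\int_0^1R_\ell\,d\theta-\bar Y_\ell$. Equation (13) and property (iii) follow at once.

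For (ii) we use the Lieb–Robinson bound for fermions [15]. It concerns even interactions $\Phi$ with $\sum_{Z\ni x,y}\|\Phi(Z)\|\le v\,\zeta(|x-y|)$, where $\zeta(r)$ is $e^{-r}(1+r)^{-3}$ or $(1+r)^{-p}$ with $p>2$. Arbitrary even on-site terms may be added. For an even $O$ and an $O'$ with disjoint supports, it states that

$$\|[O(u),O']\|\le C\|O\|\|O'\|\,(e^{Cv|u|}-1)\sum_{x\in{\rm supp}\,O,\ y\in{\rm supp}\,O'}\zeta(|x-y|).$$

Moreover, $O(u)$ can be approximated to the corresponding accuracy by an even operator supported away from the distant region.

Apply this to $H_\theta$, with $v=C\tau$. The functions $f$ and $F$ decay faster than any power on the time scale $1/U$. By Duhamel's formula, evolving $Y_\ell$ with $H_\theta$ instead of $G$ changes it by at most $C\tau^2|u|$. Hence the integral in Eq. (14) differs from $\bar Y_\ell$ by an operator of size $C\eta$, and each term of $D_\theta$ has size $C\tau/U$. In both cases the tails decay faster than any power.

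Now apply the bound to the flow, with $v=C\tau/U$. Conjugation by $\mathcal U_\theta$ changes such an operator by another of the same kind, smaller by a factor $C\tau/U$. This proves (ii).

As long as $H_\theta$ has a gap larger than $U/16$, every $R_\ell$ commutes with the ground-state projector of $\mathcal U_\theta^\dagger H_\theta\mathcal U_\theta$. That projector is then constant and equal to $|\Omega\rangle\langle\Omega|$. Lemma 1, with $a=C\tau$, gives

$$\pm\sum_\ell\big(R_\ell-\langle\Omega,R_\ell\Omega\rangle\big)\le C\tau\sum_x(1-P_x).$$

So the gap is in fact at least $U/10-C\tau>U/12$. By continuity it stays open up to $\theta=1$. Finally, $\Omega$ is an eigenvector of $\bar Y_\ell$ because of the gap of $G$. This proves (i). ∎

### C. The energy at fixed labels

Fix the labels $s$, and let $\Lambda_0$ be the set of triangles with $s=0$. Take $X_\ell=\tau V_\ell$ on bonds inside $\Lambda_0$ and $Y_\ell=\tau V_\ell$ on all other bonds, the remaining $X_\ell$ and $Y_\ell$ being zero.

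For $G_x$ we take $H_x+(U/6)N_{d,x}$, add an energy $t$ for a wrong label, and subtract the lowest eigenvalue. Its ground state is $\emptyset$, $dh$ or $dhh$ according to the label, and its gap is at least $U/8$. The added terms commute with $H$ and $\mathcal U$, so we may remove them from both sides of Eq. (13).

Let $E_s$ be the energy of $\mathcal U\Omega$, and let $n_x$ project onto the state $d$. Let $\mathcal K$ be the kinetic energy of the free doublons. That is, when $\Gamma$ is the set of triangles in the states $\emptyset$ or $d$, $\mathcal K$ is the spinless fermion Hamiltonian with dispersion $\epsilon_d(p)=\tau(4-2\cos p_1-2\cos p_2)$, restricted to $\Gamma$ with Dirichlet boundary conditions.

In the sector $s$ we claim that

$$\mathcal U^\dagger H\mathcal U=E_s+\mathcal K+\sum_x(H_x-e_{s(x)})Q_x+\mathcal R,\qquad\pm\mathcal R\le C\frac\tau U\mathcal K+C\tau\sum_xQ_x .\tag{15}$$

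There are three contributions to $\mathcal R$.

First, the hopping inside $\Lambda_0$ preserves the space in which both triangles are good, and there it is part of $\mathcal K$. The remainder is bounded by $2\tau(Q_x+Q_y)$.

Second, by (P), $\bar Y_\ell$ annihilates good states. It is bounded in the same way.

Third, by Lemma 1,

$$\pm\sum_\ell\big(S_\ell-\langle\Omega,S_\ell\Omega\rangle\big)\le C\eta\sum_xw(x)(n_x+Q_x),\qquad w(x)=\sum_{\ell\not\subset\Lambda_0}\big(1+{\rm dist}(x,\ell)\big)^{-7}\le C .$$

To bound $\sum w(x)n_x$, let $\phi$ be a one-particle wavefunction vanishing outside $\Lambda_0$. Each bond in the definition of $w$ has an end $y$ where $\phi(y)=0$. If $x$ is at distance $r$ from $y$, then $|\phi(x)|^2\le r\sum|\nabla\phi|^2$, with the sum taken along a shortest path. A given bond lies on the paths of at most $Cr^3$ such pairs $(x,y)$. Since $\sum_rr^4(1+r)^{-7}$ converges, we get $\sum_xw(x)n_x\le C\mathcal K/\tau$. This proves Eq. (15).

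The last step uses the Pauli principle: a doublon cannot enter a triangle that already holds one. This hard core dominates all the weak attractions produced by virtual hopping.

We also need to compare different label configurations. Multiply the four bonds at one triangle by a factor between 0 and 1. Lemma 2 still applies, and (ii) gives $|\langle V_\ell\rangle|\le C\tau/U$ in the ground state. By the Hellmann–Feynman theorem, cutting these bonds changes $E_s$ by at most $C\eta$. The isolated triangle then contributes $e_{s(x)}$. Hence, with $\eta_0=C\eta$,

$$\Big|E_s-E_{s'}-\sum_x(e_{s(x)}-e_{s'(x)})\Big|\le\eta_0\,\#\{x:s(x)\ne s'(x)\}.\tag{16}$$

Let $M_s=\sum_xs(x)$, let $K_s$ be the number of nonzero labels, and let $E_*(N_h)$ be the minimum of $E_s$ over configurations with $M_s=N_h$. For any $s$ with $M_s=N_h$ and $K_s\le N_d\le L^2$, we have

$$E_*(N_h)\le E(N_d,N_h)\le E_s+C\tau N_d^2/L^2 .\tag{17}$$

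For the lower bound, apply Eq. (15) in an arbitrary sector $s'$. The states $h$ and $hh$ cost at least $U/4$, and each high state costs at least $t$. Only high states make $N_h$ differ from $M_{s'}$, each by at most 3. The energy is therefore at least $E_{s'}+(t/3)|N_h-M_{s'}|$. By Eq. (16), $E_*$ changes by at most $U$ per hole, so this is at least $E_*(N_h)$.

For the upper bound, keep all triangles good and fill the lowest $N_d-K_s$ Dirichlet levels in $\Lambda_0$. By interlacing, each lies below the $N_d$th level of the full torus, which is at most $C\tau N_d/L^2$.

### D. The two sides of the transition

Suppose first that $\delta<-2\eta_0$. By Eq. (16), replacing two labels 1 by a 2 and a 0 lowers the energy. The configuration that attains $E_*(N_h)$ therefore has $K_s=\lceil N_h/2\rceil$, and Eq. (17) becomes

$$0\le E(N_d,N_h)-E_*(N_h)\le C\tau N_d^2/L^2\qquad\text{for }\lceil N_h/2\rceil\le N_d\le L^2 .$$

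For $N_h=M\ge2$, this range includes $N_d=M-1,\,M,\,M+1$. The bound on $\Delta_\downarrow^{(M)}$ follows. At positive density, convexity gives

$$\Delta_\downarrow(n)\le\frac2n\Big[e\big(\tfrac{3n}2,n\big)+e\big(\tfrac n2,n\big)-2e(n,n)\Big],\tag{18}$$

and the right side is at most $C\tau n$. This proves (b).

Now suppose that $\delta>7\eta_0$. Introduce chemical potentials satisfying

$$-\delta+7\eta_0<\mu_d<0,\qquad\sigma=\mu_d+\mu_h,\qquad|\sigma-e_1|<3\eta_0 .$$

By Eq. (15), free doublons and bad states all cost energy. The lowest eigenvalue of $H-\mu_dN_d-\mu_hN_h$ is thus $\min_s(E_s-\mu_dK_s-\mu_hM_s)$.

A label 2 costs $e_2-\mu_d-2\mu_h=\delta+\mu_d+2(e_1-\sigma)>\eta_0$. By Eq. (16) it does not occur in a minimizer. Therefore $K_s=M_s$, and the minimum depends only on $\sigma$.

Equation (16) also shows that all labels are 0 when $\sigma<e_1-\eta_0$, and all are 1 when $\sigma>e_1+\eta_0$. Every density $0<n<1$ is therefore supported by some $\sigma$ in our range. For that $\sigma$, the pair $(\mu_d,\sigma-\mu_d)$ is a subgradient of $e$ at $(n,n)$ for every allowed $\mu_d$. Both $\Delta_\downarrow(n)$ and $\Delta_\uparrow(n)$ are at least $\delta-7\eta_0$.

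For the upper bound, Eqs. (16) and (17) give

$$e(n,n)\ge n(e_1-\eta_0),\qquad e\big(\tfrac n2,n\big)\le\tfrac n2(e_2+\eta_0),\qquad e\big(\tfrac{3n}2,n\big)\le n(e_1+\eta_0)+C\tau n^2 .$$

Inserting these in Eq. (18) yields $\Delta_\downarrow(n)\le\delta+7\eta_0+C\tau n$. This completes the proof of Theorem 2.

## IV. AWAY FROM HALF-FILLING

On the metallic side we can find the energy exactly, for unequal as well as equal densities. The argument does not require the labels to be conserved. We therefore add a hopping between the $a$ orbitals,

$$\tau'\sum_\ell V'_\ell,\qquad V'_\ell=-\sum_{\sigma,\pm}(a^\dagger_{x\pm\sigma}a_{y\pm\sigma}+{\rm h.c.}).$$

This makes the hopping within a layer different from that between layers, and it lets the holes move. Let $e_F(\nu)$ be the energy density of free spinless fermions with dispersion $\epsilon_d$ and density $\nu$.

**Theorem 3.** *Let $\delta\le-\tau$ and $\nu_0=C(\tau/U+|\tau'|/\tau)^{1/2}$. There is a constant $e_T=e_2+O(\eta)$, independent of the densities, such that*

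$$e(n_d,n_h)=z\,e_T+(1-z)\,e_F(\nu),\qquad z=\frac{n_h}2,\qquad\nu=\frac{n_d-z}{1-z},\tag{19}$$

*whenever $0\le z<1$ and $\nu_0\le\nu\le1/30$. In particular, $\Delta_\downarrow(n)=\Delta_\uparrow(n)=0$ for $2\nu_0\le n\le1/20$.*

Equation (19) is the energy of a dense phase of trions coexisting with a free Fermi sea. It is differentiable, and $\partial e/\partial n_d$ is the Fermi energy of the sea. At half filling $\nu=n/(2-n)$, so the last statement follows from Eq. (19). The lower end of this range can be brought arbitrarily close to saturation by decreasing $\tau/U$ and $\tau'/\tau$.

For the proof we may assume $|\tau'|\le\tau$, since the range is otherwise empty. Let $\Pi^F_\ell$ project onto states in which both ends of $\ell$ are in $\{\emptyset,d\}$. Let $\Pi^T_\ell$ project onto states in which both are trions. The operator $\mathcal I=\sum_\ell(1-\Pi^F_\ell-\Pi^T_\ell)$ counts the remaining bonds.

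Apply Lemma 2 with $G_x=H_x-UN_{h,x}-{\rm const}$, whose ground state is the trion. Take

$$X_\ell=(\tau V_\ell+\tau'V'_\ell)\Pi^F_\ell,\qquad Y_\ell=(\tau V_\ell+\tau'V'_\ell)(1-\Pi^F_\ell).$$

These are Hermitian, because the hopping commutes with $\Pi^F_\ell$. We treat the new terms in Eq. (13) in turn.

* The part of $\bar Y_\ell$ proportional to $\tau$ annihilates good states, by (P). It is bounded by $C\tau(Q_x+Q_y)$.
* The part proportional to $\tau'$ annihilates $\Pi^F_\ell$. It also annihilates $\Pi^T_\ell$, because a hop out of that state raises $G$ by at least $U/8$. Its sum over bonds is bounded by $C|\tau'|\mathcal I$.
* Write $S_\ell\Omega=\varepsilon_\ell\Omega$. Then $S_\ell-\varepsilon_\ell\Pi^T_\ell$ annihilates $\Omega$. By (iii), it also annihilates all states with every triangle in $\{\emptyset,d\}$. Apply Lemma 1, taking for $\Pi_r$ the sum of the two corresponding projectors on the ball of radius $r$. A ball that lies in neither subspace contains a bond counted by $\mathcal I$. The sum of these operators over bonds is therefore bounded by $C\eta\mathcal I$.

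Let $N_1$ and $N_2$ count the triangles in the states $dh$ and $dhh$. By translation invariance, $\sum_\ell\varepsilon_\ell\Pi^T_\ell$ differs from $\varepsilon N_2$ by at most $C\eta\mathcal I$, where $\varepsilon$ is the sum of $\varepsilon_\ell$ over one horizontal and one vertical bond.

Put $e_T=e_2+\varepsilon$. Up to a constant this is the ground-state energy density of the Hamiltonian in Lemma 2, so it converges as $L\to\infty$. We obtain

$$\mathcal U^\dagger H\mathcal U=\mathcal K+e_1N_1+e_TN_2+\sum_xH_xQ_x+\mathcal R,\qquad\pm\mathcal R\le C\tau\sum_xQ_x+C(\eta+|\tau'|)\mathcal I .\tag{20}$$

A strip of trions next to a Fermi sea has $\mathcal I=O(L)$. This gives the upper bound in Eq. (19).

For the lower bound, let $\mu$ be the Fermi energy at density $\nu$, and let

$$g=-L^{-2}\sum_p\big(\mu-\epsilon_d(p)\big)_+ .$$

The bounds $4\tau p^2/\pi^2\le\epsilon_d(p)\le\tau p^2$ give $\mu\le\tau/2$ and, for large $L$, $|g|\ge c\tau\nu^2$. Let $\partial\Gamma$ be the set of triangles in $\Gamma$ that have a neighbor outside $\Gamma$. We use the estimate of Ref. [11] in the form

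$$\mathcal K-\mu\sum_xn_x\ge g|\Gamma|+2^{-12}|g|\,|\partial\Gamma| .\tag{21}$$

Its proof is short in this range. Let $\epsilon_\Gamma$ be the Dirichlet operator on $\Gamma$, let $P_>$ be its spectral projector onto $[\mu,\infty)$, and let $\phi_p=e^{ipx}1_\Gamma$. Evaluating the energy of the filled levels in momentum space shows that the left side is at least

$$g|\Gamma|+L^{-2}\sum_p\big(\mu-\epsilon_d(p)\big)_+\|P_>\phi_p\|^2 .$$

The vector $v=(\epsilon_\Gamma-\epsilon_d(p))\phi_p$ is supported on $\partial\Gamma$. There it equals $\tau e^{ipx}\sum e^{ip\cdot u}$, summed over the unit vectors $u$ that lead out of $\Gamma$. For $\epsilon_d(p)<\tau/2$ we have $\cos p_i>1/2$, so $\|v\|^2\ge\tau^2|\partial\Gamma|/4$.

Because of its support, $\langle v,\epsilon_\Gamma v\rangle\ge\tau\|v\|^2$. Together with $\epsilon_\Gamma\le8\tau$ and $\mu\le\tau/2$, this gives $\|P_>v\|^2\ge\|v\|^2/16$. Since $\|P_>v\|\le8\tau\|P_>\phi_p\|$, Eq. (21) follows.

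Now choose $\mu_d=\mu$ and $\mu_h=(e_T-\mu-g)/2$, which is close to $-U/3$. We measure the energy of each triangle, including the chemical potentials, from the value $g$.

* A trion costs exactly zero.
* A pair costs $(2e_1-e_T-\mu-g)/2\ge\tau/5$, because $\delta\le-\tau$.
* A bad state costs at least $U/4$.

Also $\mathcal I\le4(|\partial\Gamma|+N_1+\sum_xQ_x)$. For $\nu\ge\nu_0$, these costs and the boundary term in Eq. (21) dominate $\mathcal R$. Hence

$$H-\mu_dN_d-\mu_hN_h\ge gL^2 .$$

Substitute $n_h=2z$ and $n_d=z+(1-z)\nu$, and use $g+\mu\nu\to e_F(\nu)$. The result is the lower bound in Eq. (19), which proves Theorem 3.

## V. CONCLUSIONS

The binding of one doublon to one hole does not decide whether the Hubbard model is insulating near the Nagaoka limit. What matters is whether the pairs are stable against forming charged clusters.

At weak coupling they are unstable on the triangular lattice, and on the square lattice with sufficiently strong next-neighbor hopping. On the fully frustrated trilayer this instability produces a metal-insulator transition at $U_c=\sqrt{54\tau t}+O(\tau)$. Above $U_c$ the gap stays open at positive density. For $\tau\ll U<U_c$ it closes in the dilute limit, although the pair binding energy is much larger than the doublon bandwidth. The statement of Ref. [5] that every two-dimensional lattice is insulating at high spin is therefore false.

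Some questions remain open. We have not proved that the triangular lattice is gapless at positive density, which would require excluding larger neutral clusters. On the trilayer, the gap is proved to be exactly zero in the range of Theorem 3, while at lower densities we only bound it by $C\tau n$. Our results do not address the bipartite square lattice.

## References

[1] J. Hubbard, Proc. R. Soc. London A **276**, 238 (1963).

[2] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).

[3] G.-S. Tian, Phys. Rev. B **58**, 7612 (1998).

[4] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847 (2026).

[5] Q. P. Li and R. Joynt, *Metal-insulator transition and magnetic ordering in Hubbard models near the Nagaoka limit*, arXiv:cond-mat/9310076 (1993).

[6] L. Pricoupenko and P. Pedri, Phys. Rev. A **82**, 033625 (2010), arXiv:0812.3718.

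[7] S.-S. Zhang, W. Zhu, and C. D. Batista, Phys. Rev. B **97**, 140507(R) (2018), arXiv:1711.03233.

[8] M. Davydova, Y. Zhang, and L. Fu, Phys. Rev. B **107**, 224420 (2023), arXiv:2206.01221.

[9] L. Weber, A. Honecker, B. Normand, P. Corboz, F. Mila, and S. Wessel, SciPost Phys. **12**, 054 (2022), arXiv:2105.05271.

[10] C. D. Batista and B. S. Shastry, Phys. Rev. Lett. **91**, 116401 (2003).

[11] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002), arXiv:math-ph/0107003.

[12] D. Ueltschi, J. Stat. Phys. **116**, 681 (2004).

[13] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[14] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[15] B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018), arXiv:1705.08553; J. Math. Phys. **60**, 061101 (2019), arXiv:1810.02428.

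[16] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013).

[17] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).
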